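# Spatially isotropic transitive Lie algebras: possible kinematics with any number of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to changes of coordinates, all transitive Lie algebras of formal vector fields on a spacetime of dimension $d+1\geq4$ whose isotropy contains the spatial rotations. Nothing is assumed about the number or the type of the generators, and the algebra may be infinite-dimensional. There are sixteen primitive algebras, five galilean families and five carrollian families. The finite-dimensional members classify the simply-connected spatially isotropic homogeneous spacetimes of arbitrary Lie groups. We also determine all closed algebras of formal vector fields on null infinity which contain the Poincaré algebra. For a four-dimensional bulk there are exactly twenty-two.

## 1. Introduction

In 1968 Bacry and Lévy-Leblond [2] asked which symmetries a homogeneous and spatially isotropic spacetime can have. They assumed that the generators are those of the Poincaré algebra: the rotations, two vectors and one scalar. Under this assumption the problem is solved. Bacry and Nuyts [3] removed the requirement of discrete symmetries, and Figueroa-O'Farrill and Prohazka [13] classified the homogeneous spacetimes in every dimension. Other fixed lists of generators have been treated since [11, 12].

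Many spacetime symmetries fall outside these classifications. Examples are the conformal Galilei algebras [10, 19], the conformal Carroll algebras [1, 9], the multipole algebras [15], and the BMS algebra with its extensions [4, 6, 14]. These were found by fixing a geometric structure or an ansatz for the generators, which leaves open what else exists.

Without such a choice, the question becomes a case of Lie's problem of classifying transitive Lie algebras of vector fields. For finite-dimensional algebras, Lie [18] solved that problem in one and two variables, and Doubrov [8] completed the non-solvable case in three. In this paper we solve the spatially isotropic case in four or more variables, for algebras of finite or infinite dimension.

A *transitive algebra* is a Lie algebra $\mathfrak g$ of real formal vector fields, closed in the formal topology, whose values at the origin fill the tangent space. Its *isotropy* $\mathfrak h$ consists of the fields vanishing at the origin, and their linear parts form the *linear isotropy* $\mathfrak h_0$. Two transitive algebras are *equivalent* if a formal change of coordinates carries one to the other.

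**Definition 1.1.** Let $V$ be a euclidean vector space of dimension $d$. A transitive algebra in $d+1$ variables is **spatially isotropic** if the tangent space can be identified with $\mathbb R\oplus V$ so that $\mathfrak h_0$ contains $\mathfrak r=\mathfrak{so}(V)$. It is **primitive** if $\mathfrak h_0$ is irreducible, **carrollian** if $\mathfrak h_0$ preserves a line, and **galilean** otherwise.

The aristotelian algebras, which have no boosts, thus count as carrollian. We assume $d\geq3$, except in Theorem E.

We use coordinates $(t,x)\in\mathbb R\oplus V$ and put $\mathcal O=\mathbb R[[x]]$. For $v\in V$ we write
$$
\rho=|x|^2,\quad x_v=\langle v,x\rangle,\quad E=\sum x_i\partial_i,\quad T=t\partial_t,\quad K_v=2x_vE-\rho\,\partial_v,
$$
and we identify $V$ with the translations $\partial_v$. The *time algebras* are $\mathfrak a_n=\{f(t)\partial_t:\deg f<n\}$ for $n=1,2,3$, and $\mathfrak a_\infty=\mathbb R[[t]]\partial_t$. The *space algebras* are the eleven algebras in Table 1.

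**Table 1.** Space algebras.

| $\mathfrak l$ | Generators |
|---|---|
| $\mathfrak e_\kappa$, $\kappa=0,\pm1$ | $\mathfrak r$ and $P_v=\partial_v+\frac\kappa4K_v$ |
| $\mathfrak{sim}$ | $\mathfrak e_0$ and $E$ |
| $\mathfrak{conf}$ | $\mathfrak{sim}$ and $K_v$ |
| $\mathfrak{saff}$ | $V$ and $\mathfrak{sl}(V)$ |
| $\mathfrak{aff}$ | $\mathfrak{saff}$ and $E$ |
| $\mathfrak{proj}$ | $\mathfrak{aff}$ and $x_vE$ |
| $\mathfrak{svect}$ | all divergence-free fields on $V$ |
| $\mathfrak{csvect}$ | $\mathfrak{svect}$ and $E$ |
| $\mathfrak{vect}$ | all fields on $V$ |

Section 2 separates the three types. It also deduces the primitive case from classical results of Lie and Cartan [7, 18, 21].

**Theorem A.** *There are sixteen primitive spatially isotropic algebras. They are the algebras of Table 1 with $\mathbb R^{d+1}$ in place of $V$, where $\mathfrak e_\kappa$, $\mathfrak{sim}$ and $\mathfrak{conf}$ are taken in both euclidean and lorentzian signature.*

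Section 3 treats the galilean case. For a time algebra $\mathfrak a$ and $\lambda\in\mathbb R$, let
$$\mathfrak a^\lambda=\{f\partial_t+\lambda f'E: f\partial_t\in\mathfrak a\}.$$
Let $N\subseteq\mathbb R[[t]]$ be a closed $\mathfrak a$-invariant subspace. Apart from $0$ and $\mathbb R[[t]]$, the possibilities are:

- for $\mathfrak a_1$, the solution space of a linear ODE with constant coefficients;
- for $\mathfrak a_2$, the polynomials of degree at most some $n$;
- for $\mathfrak a_3$ and $\mathfrak a_\infty$, the constants.

We set $\lambda=0$ whenever $f'\in N$ for all $f\partial_t\in\mathfrak a$. For $d=3$, let $J_v$ be the rotation $x\mapsto x\times v$.

**Theorem B.** *Up to equivalence, the galilean algebras are the following, where $\mathfrak s$ is $\mathfrak{so}(V)$ or $\mathfrak{sl}(V)$.*

- **(G1)** *$\mathfrak a^\lambda+NE+\mathfrak s+FV$, with $N\subseteq\mathbb R$ and $F\subset\mathbb R[[t]]$ of finite dimension $n+1\geq2$. Either $\mathfrak a=\mathfrak a_1$ and $F$ is the solution space of a linear ODE with constant coefficients, or $\mathfrak a\in\{\mathfrak a_2,\mathfrak a_3\}$ and $F$ consists of the polynomials of degree at most $n$. For $\mathfrak a_3$, $\lambda=n/2$.*
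- **(G2)** *$\mathfrak a^\lambda+NE+\mathfrak s+\mathfrak s'[[t]]+V[[t]]$, with $\mathfrak s'$ an ideal of $\mathfrak s$.*
- **(G3)** *$\mathfrak a^\lambda+NE+\mathfrak{svect}[[t]]$.*
- **(G4)** *$\mathfrak a+\mathfrak l+\mathfrak l'[[t]]$, with $\mathfrak l\in\{\mathfrak e_{\pm1},\mathfrak{conf},\mathfrak{proj},\mathfrak{vect}\}$ and $\mathfrak l'$ a nonzero closed ideal of $\mathfrak l$. Thus $\mathfrak l'=\mathfrak l$ unless $d=3$ and $\mathfrak l=\mathfrak e_1\cong\mathfrak{so}(4)$.*
- **(G5)** *For $d=3$ only, $\mathfrak a^{-1}+\operatorname{span}\{fJ_v+f'\partial_v:f\in\mathbb R[[t]],\ v\in V\}$.*

The carrollian case requires some representation theory, which we develop in Section 4. For a space algebra $\mathfrak l$, the divergence and the laplacian $\Delta$ refer to the metric $(1+\kappa\rho/4)^{-2}|dx|^2$, with $\kappa=0$ unless $\mathfrak l=\mathfrak e_{\pm1}$. The *density module* $\mathcal D_w$ is $\mathcal O$ with the action
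$$X\cdot f=Xf-w(\operatorname{div}X)f.$$

Let $H_k$ be the space of harmonic homogeneous polynomials of degree $k$. Every $f\in\mathcal O$ is a sum $\sum f_k$ with $f_k\in H_k\,\mathbb R[[\rho]]$. For a monic real polynomial $Q$ and a finite set $S\subset\mathbb N=\{0,1,\dots\}$, define
$$
M(Q,S)=\{f: Q_k(\Delta)f_k=0\text{ for all }k\},\qquad Q_k(s)=Q(s)\prod_{j\in S,\ j\geq k}\big(s+\kappa j(j+d-1)\big).
$$
This space is finite-dimensional precisely when $Q=1$.

**Table 2.** Closed submodules of $\mathcal D_w$, besides $0$ and $\mathcal O$. Here $z=wd$.

| $\mathfrak l$ | Submodules |
|---|---|
| $\mathfrak e_\kappa$ | $M(Q,S)$ |
| $\mathfrak{sim}$ | $M(s^m,S)$, $m\in\mathbb N$ |
| $\mathfrak{conf}$ | $A_z=\bigoplus_{j+k\leq z}\rho^jH_k$ if $z\in\mathbb N$; $B_z=\ker\Delta^{z+d/2}$ if $z+\frac d2$ is a positive integer |
| $\mathfrak{saff},\mathfrak{aff}$ | polynomials of degree $\leq n$, for any $n\in\mathbb N$ |
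| $\mathfrak{proj}$ | polynomials of degree $\leq w(d+1)$, if $w(d+1)\in\mathbb N$ |
| $\mathfrak{svect},\mathfrak{csvect}$ | $\mathbb R$ |
| $\mathfrak{vect}$ | $\mathbb R$, if $w=0$ |

Put $\mathfrak l^w=\{X+w(\operatorname{div}X)T:X\in\mathfrak l\}$. Section 5 proves the following.

**Theorem C.** *Up to equivalence, the carrollian algebras are the following, where $\mathfrak l$ is a space algebra.*

- **(C1)** *$\mathfrak l^w+NT+M\partial_t$, where $N\subseteq\mathcal D_0$ and $0\neq M\subseteq\mathcal D_w$ are closed submodules with $N\subseteq\mathbb R$ or $M=\mathcal O$. We set $w=0$ if $\operatorname{div}\mathfrak l\subseteq N$.*
- **(C2)** *$\{X+(\operatorname{div}X)\partial_t:X\in\mathfrak l\}+M\partial_t$, where either $M=0$ and $E\in\mathfrak l$, or $M=\mathbb R$ and $\mathfrak l\in\{\mathfrak{conf},\mathfrak{proj},\mathfrak{vect}\}$.*
- **(C3)** *$\mathfrak e_0+\mathbb R(E+2nT+\rho^n\partial_t)+M(s^m,S)\partial_t$, where $0\notin S$ and $n=m+|S|\geq1$.*
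- **(C4)** *$\mathfrak l\oplus\mathfrak a$, with $\mathfrak a\in\{\mathfrak a_3,\mathfrak a_\infty\}$.*
- **(C5)** *$\mathfrak l+\mathfrak a[[x]]$, with $\mathfrak a\in\{\mathfrak a_3,\mathfrak a_\infty\}$.*

Section 6 determines the redundancy in these lists and passes to homogeneous spacetimes.

**Theorem D.** *Two algebras in Theorems B and C are equivalent if and only if they lie in the same family and their data are related by the following operations:*

1. *for $\mathfrak a=\mathfrak a_1$ in (G1)–(G3), rescaling $t$ in $N$ and $F$;*
2. *for $\mathfrak a=\mathfrak a_1$ and $N=\mathbb R$ in (G1), replacing $F$ by $e^{ct}F$;*
3. *for $\mathfrak l=\mathfrak e_0$ in (C1), rescaling $x$ in $N$ and $M$;*
4. *exchanging the two simple ideals of $\mathfrak{so}(4)$ in (G2) or (G4).*

The Poincaré algebra $\mathfrak{iso}(d+1,1)$ acts on null infinity as $\mathfrak p=\mathfrak{conf}^{1/d}+A_1\partial_t$. Section 7 finds all of its enlargements, including those in the physical case $d=2$. There we also need the algebra $\mathfrak{hol}$ of formal holomorphic vector fields on $V=\mathbb C$.

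**Theorem E.** *Let $d\geq2$. Let $\mathfrak l$ range over $\mathfrak{conf}$, $\mathfrak{vect}$ and, if $d=2$, $\mathfrak{hol}$. The closed Lie algebras of formal vector fields containing $\mathfrak p$ are:*

1. *the algebra of all fields;*
2. *$\mathfrak l+\mathfrak a[[x]]$, with $\mathfrak a\in\{\mathfrak a_3,\mathfrak a_\infty\}$;*
3. *$\mathfrak l^{1/d}+NT+\mathcal O\partial_t$, with $N\in\{0,\mathbb R,\mathcal O\}$, or with $N=B_0$ if $d$ is even and $\mathfrak l\neq\mathfrak{vect}$;*
4. *$\mathfrak{conf}^{1/d}+NT+M\partial_t$, with $N\in\{0,\mathbb R\}$, and with $M=A_1$ or, if $d$ is even, $M=B_1$.*

*Their number is $22$ for $d=2$, $16$ for even $d\geq4$, and $13$ for odd $d$.*

Several of our tools are borrowed. Reduction along an invariant foliation is Lie's. For finite-dimensional algebras, the case division of Section 5 and the use of $T$ to kill cohomology appear in [8], and Schneider [20] describes lifts of vector fields cohomologically. Lemma 3.1 is an elementary relative of Guillemin's theorem on minimal closed ideals [16]. We record vector generators in a multiplicity space, on which the bracket induces a commutative product when $d=3$, as do Figueroa-O'Farrill and Lorenzo-Naveiro [12]. Parts of Table 2 are familiar. The conformal and projective rows are classical facts about Verma modules, the $A_z$ occur in [1], and the modules $M(1,\{j\})$ with $\kappa\neq0$ are euclidean versions of the shift symmetries of [5].

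## 2. Structure of spatially isotropic algebras

In this section we prove Theorem A and show that every other algebra preserves a fibration.

### 2.1. Standard facts

We use the following; see [16, 17, 21].

**(F1)** Closed spaces of formal series are linearly compact, so their sums and continuous images are closed. A closed $\mathfrak r$-submodule contains the isotypical components of its elements.

**(F2)** Two transitive algebras are equivalent if their pairs $(\mathfrak g,\mathfrak h)$ are topologically isomorphic. No nonzero ideal of $\mathfrak g$ lies in $\mathfrak h$.

**(F3)** A semisimple subalgebra of $\mathfrak h_0$ lifts to $\mathfrak h$, uniquely up to conjugation by $\exp\mathfrak h$ (Levi–Malcev). The lift may be chosen to contain a given lift of a semisimple subalgebra. It becomes linear in coordinates spanning an invariant complement to the square of the maximal ideal.

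**(F4)** A transitive algebra in one variable is equivalent to a time algebra, and is equal to one if it is graded. The algebras $\mathfrak a_\infty$, $\mathfrak{svect}$ and $\mathfrak{vect}$ have no nonzero proper closed ideals.

**(F5)** Let $\dim U=n\geq2$, and give degree $j$ to the fields on $U$ with homogeneous coefficients of degree $j+1$. For $j\geq0$ they form the sum $\mathfrak{svect}_j\oplus(S^jU^*)E$ of two non-isomorphic irreducible $\mathfrak{sl}(U)$-modules. For $n\geq3$, each $\mathfrak{svect}_j$ with $j\geq-1$ occurs only once in $\mathfrak{vect}$. A graded transitive algebra is:

- $\mathfrak{saff}$ or $\mathfrak{svect}$, if its linear isotropy is $\mathfrak{sl}(U)$;
- $\mathfrak{aff}$, $\mathfrak{proj}$, $\mathfrak{csvect}$ or $\mathfrak{vect}$, if it is $\mathfrak{gl}(U)$;
- $\mathfrak{sim}$ or $\mathfrak{conf}$, if it is $\mathfrak{co}(U)$ and $n\geq3$.

By (F3) we always take $\mathfrak r\subset\mathfrak g$ to act linearly. "Equivariant" refers to $\mathfrak r$ unless we say otherwise. The invariant elements of $\mathcal O$ are the *radial* series, those in $\mathbb R[[\rho]]$.

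### 2.2. Isotropic spaces

**Lemma 2.1.** *Let $U$ have dimension at least $3$ and carry a nondegenerate quadratic form. A transitive algebra on $U$ containing $\mathfrak{so}(U)$ is carried to an algebra of Table 1 by an $\mathfrak{so}(U)$-equivariant change of coordinates.*

*Proof.* The module $S^2_0U$ is irreducible, so the linear isotropy is $\mathfrak{so}$, $\mathfrak{co}$, $\mathfrak{sl}$ or $\mathfrak{gl}$.

For $\mathfrak{so}$ there is an invariant metric with maximal isotropy. It has constant curvature, and we obtain $\mathfrak e_\kappa$.

For $\mathfrak{co}$ and $\mathfrak{gl}$, the algebra contains an invariant field with linear part $E$. A unique change of coordinates tangent to the identity linearises it, and uniqueness makes this change equivariant. The algebra is then graded.

For $\mathfrak{sl}$, we lift and linearise $\mathfrak{sl}(U)\supset\mathfrak{so}(U)$. The leading terms of the algebra are divergence-free, so its constituents are among the $\mathfrak{svect}_j$. These have multiplicity one in $\mathfrak{vect}$, so the algebra is again graded.

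In the graded cases (F5) applies. ∎

### 2.3. The three types

As an $\mathfrak r$-module,
$$\mathfrak{gl}(\mathbb R\oplus V)=\mathfrak r\oplus S^2_0V\oplus\mathbb RE\oplus\mathbb RT\oplus(V\otimes\mathbb R^2),$$
where $v\otimes(a,b)=at\partial_v+bx_v\partial_t$. Since $\mathfrak h_0\supset\mathfrak r$, it is the sum of its block-diagonal part and $V\otimes W$, for some subspace $W\subseteq\mathbb R^2$.

Suppose that $W$ contains $(a,b)$ with $ab\neq0$. Then $\mathfrak h_0$ contains the orthogonal algebra of $b\rho-at^2$, so (F3) and Lemma 2.1 give one of the sixteen algebras of Theorem A. These are distinguished by their linear isotropy, their leading terms of degree one and the sign of the curvature. If $W$ contains no such vector, it lies in a coordinate axis and $\mathfrak h_0$ is reducible. This proves Theorem A.

In the reducible case, the invariant subspace is $\mathbb R$ or $V$, and it extends to a $\mathfrak g$-invariant distribution. This distribution is integrable, because $V$ has no invariant $2$-form for $d\geq3$. By complete reducibility, we may choose first integrals which transform like $x$ or like $t$, respectively. Taking them as coordinates gives the following.

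**Proposition 2.2.** *After an equivariant change of coordinates, a galilean algebra consists of fields which project to the $t$-line, and a carrollian algebra consists of fields which project to $V$.*

## 3. Galilean algebras

This section proves Theorem B. Let $\mathfrak g$ be galilean. We choose $t$ so that its projection is a time algebra $\mathfrak a$, and we let $\mathfrak k$ be the kernel. Every nontrivial isotypical component of $\mathfrak g$ lies in $\mathfrak k$. Hence $\partial_t$ has an invariant lift, and after straightening this lift we have $\partial_t\in\mathfrak g$.

The elements of $\mathfrak g$ tangent to $t=0$ restrict there to a transitive algebra $\hat{\mathfrak l}$. By Lemma 2.1 we may take it to be a space algebra. The restriction $\mathfrak l$ of $\mathfrak k$ is a closed ideal of $\hat{\mathfrak l}$ containing $\mathfrak r$. Thus either $\mathfrak l=\hat{\mathfrak l}$, or $\mathfrak l\in\{\mathfrak e_0,\mathfrak{saff},\mathfrak{svect}\}$ and $\hat{\mathfrak l}=\mathfrak l+\mathbb RE$. Repeated brackets with $\partial_t$ show that
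$$\mathfrak k\subseteq\mathfrak l[[t]],\qquad\mathfrak g\subseteq\mathfrak a+\hat{\mathfrak l}[[t]].$$

### 3.1. Leading coefficients

Let $\mathfrak k_j$ be the set of $Y$ such that $\mathfrak k$ contains an element $t^jY+O(t^{j+1})$. The $\mathfrak k_j$ are closed ideals of $\mathfrak k_0=\mathfrak l$. They decrease with $j$ and satisfy $[\mathfrak k_i,\mathfrak k_j]\subseteq\mathfrak k_{i+j}$. The next lemma uses only that $\mathfrak k$ is a closed $\partial_t$-invariant subalgebra of $\mathfrak l[[t]]$ with $\mathfrak k_0=\mathfrak l$.

**Lemma 3.1.** *If $\mathfrak i\subseteq\mathfrak k_1$ is a closed ideal of $\mathfrak l$ with $\overline{[\mathfrak i,\mathfrak i]}=\mathfrak i$, then $\mathfrak i[[t]]\subseteq\mathfrak k$.*

*Proof.* Taking brackets gives $\mathfrak i\subseteq\mathfrak k_j$ for all $j$. Let $\mathfrak k^{(n)}$ be the closed derived series of $\{X\in\mathfrak k:X|_{t=0}\in\mathfrak i\}$. By induction, $\mathfrak k^{(n)}$ lies in $\mathfrak i[[t]]+t^{2^n}\mathfrak l[[t]]$, and its leading coefficients include $\mathfrak i$ in every degree. Successive approximation then matches any element of $\mathfrak i[[t]]$ with an element of $\mathfrak k^{(n)}$ modulo $t^{2^n}$. The claim follows because $\mathfrak k$ is closed. ∎

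**Lemma 3.2.** *For a galilean algebra, $\mathfrak k_1\neq0$.*

*Proof.* Otherwise restriction identifies $\mathfrak k$ with $\mathfrak l$, and $\partial_t$ induces a continuous derivation $\delta$ of $\mathfrak l$ which kills $\mathfrak r$. On the isotropy of $\mathfrak l$, the map $c(Y)=(\delta Y)(0)\in V$ is a cocycle vanishing on $\mathfrak r$. It is nonzero, because $\mathfrak k$ contains a field in $\mathfrak h$ whose linear part involves $t\partial_v$. We show that it must vanish.

If $E\in\mathfrak l$, then $c(E)$ is an invariant vector and hence zero. For $Y$ of degree $j\geq0$, the cocycle identity then reads $jc(Y)=-c(Y)$, so $c=0$.

If $\mathfrak l=\mathfrak e_\kappa$, the isotropy is just $\mathfrak r$.

If $\mathfrak l$ is $\mathfrak{saff}$ or $\mathfrak{svect}$, then $c$ kills $\mathfrak{sl}(V)$, since $S^2_0V\not\cong V$. It is therefore $\mathfrak{sl}(V)$-equivariant, and it vanishes by (F5). ∎

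### 3.2. Case $\mathfrak l=\mathfrak e_{\pm1},\ \mathfrak{conf},\ \mathfrak{proj},\ \mathfrak{vect}$

Put $\mathfrak l'=\mathfrak k_1$. Then $\mathfrak l'[[t]]\subseteq\mathfrak k$ and $\mathfrak r+\mathfrak l'=\mathfrak l$. Comparing leading coefficients gives $\mathfrak k=\mathfrak l+\mathfrak l'[[t]]$. This contains every invariant element of $\mathfrak l[[t]]$, since either $\mathfrak l'=\mathfrak l$ or $\mathfrak l$ has no nonzero invariants. Hence $\mathfrak a\subset\mathfrak g$, and we obtain (G4).

### 3.3. Case $\mathfrak l=\mathfrak{svect},\ \mathfrak{csvect}$

Every nonzero closed ideal of $\mathfrak l$ contains $\mathfrak{svect}$. Therefore $\mathfrak k=\mathfrak{svect}[[t]]+NE$ for a closed $\mathfrak a$-invariant $N$.

### 3.4. Case $\mathfrak l=\mathfrak e_0,\ \mathfrak{sim},\ \mathfrak{saff},\ \mathfrak{aff}$

Here $\mathfrak l$ is $V+\mathfrak s$ or $V+\mathfrak s+\mathbb RE$. Splitting off the invariants, we write $\mathfrak k=NE\oplus\mathfrak k'$ with $\mathfrak k'\subseteq(V+\mathfrak s)[[t]]$. By Schur's lemma, $\mathfrak k'\cap V[[t]]=FV$ for a closed $\partial_t$-invariant $F\subseteq\mathbb R[[t]]$.

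Let $\mathfrak m$ be the projection of $\mathfrak k'$ to $\mathfrak s[[t]]$, and put $\mathfrak s'=\mathfrak m_1$. We claim that
$$\mathfrak m=\mathfrak s+\mathfrak s'[[t]].\tag{3.1}$$
If $\mathfrak s'\neq0$, this follows from Lemma 3.1 as in Section 3.2. If $\mathfrak s'=0$, then $\partial_t$ induces a derivation of $\mathfrak s$ killing $\mathfrak r$. This derivation is zero, because $\mathfrak r$ has trivial centraliser in $\mathfrak s$, so $\mathfrak m=\mathfrak s$.

For $d>3$, the modules $V$ and $\mathfrak s$ have no common constituent, and therefore
$$\mathfrak k=NE+\mathfrak m+FV.\tag{3.2}$$

For $d=3$, the $V$-isotypical component of $\mathfrak k$ is spanned by fields $aJ_v+b\partial_v$, where $a+\varepsilon b$ ranges over a closed subspace $A$ of $\mathbb R[[t]][\varepsilon]/(\varepsilon^2)$. The brackets $[J_u,J_v]=J_{u\times v}$ and $[J_u,\partial_v]=\partial_{u\times v}$ make $A$ a unital $\partial_t$-invariant subring. By (3.1), its reduction modulo $\varepsilon$ is $\mathbb R$ or $\mathbb R[[t]]$. In the first case $A=\mathbb R+\varepsilon F$. In the second, $F$ is a $\partial_t$-invariant ideal, hence $0$ or $\mathbb R[[t]]$. So (3.2) holds unless the reduction is $\mathbb R[[t]]$ and $F=0$.

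In this exceptional case $A=\{a+\varepsilon\,\delta a\}$, where $\delta$ is a continuous derivation commuting with $\partial_t$. Thus $\delta=\beta\partial_t$. The constant $\beta$ is nonzero by transitivity, and we rescale $x$ to make it $1$.

Suppose that $\varphi(t)Z\in\mathfrak k$, with $Z=E$ or $0\neq Z\in S^2_0V$. Its bracket with $tJ_v+\partial_v$ has $V$-component $-\varphi\,\partial_{Zv}$, so $\varphi\in F=0$. Hence $\mathfrak k$ is spanned by the fields $aJ_v+a'\partial_v$. Finally,
$$[f\partial_t+\varphi E,\ aJ_v+a'\partial_v]=fa'J_v+(fa''-\varphi a')\partial_v$$
lies in $\mathfrak k$ for all $a$ precisely when $\varphi=-f'$. This is (G5).

Now assume (3.2). The space $F$ is nonzero, and it is stable under multiplication by $N$, and by $t$ if $\mathfrak s'\neq0$. A series which preserves a nonzero finite-dimensional space is algebraic over $\mathbb R$, hence constant. There are therefore two possibilities:

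- $F=\mathbb R[[t]]$;
- $\dim F<\infty$, $N\subseteq\mathbb R$ and $\mathfrak s'=0$, in which case $\dim F\geq2$ by Lemma 3.2.

### 3.5. Lifting the time algebra

In Section 3.3 and under (3.2), the algebra $\mathfrak g$ is spanned by $\mathfrak k$ and fields $f\partial_t+c(f)E$. Here $c:\mathfrak a\to\mathbb R[[t]]/N$ is a continuous cocycle with $c(1)=0$. The change $x\mapsto e^{\varphi(t)}x$ adds $f\varphi'$ to $c(f)$ and preserves the form of $\mathfrak k$.

**Lemma 3.3.** *After such a change, $c(f)=\lambda f'$ for a constant $\lambda$.*

*Proof.* We may assume $\mathfrak a\neq\mathfrak a_1$ and $N\neq\mathbb R[[t]]$. Then $N$ consists of the polynomials of degree less than some $n\geq0$. For $e_k=c(t^k)$, the cocycle identities with $\partial_t$ and $T$ are
$$e_k'\equiv ke_{k-1},\qquad (k-1)e_k\equiv te_k'-t^ke_1'\pmod N.$$
The first gives $e_1\equiv\gamma t^n$. If $n\geq1$, the choice $\varphi=-\gamma t^n/n$ removes $e_1$ and keeps $e_0\equiv0$. If $n=0$, we subtract the cocycle $\gamma f'$.

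Suppose now that $e_0,\dots,e_{k-1}$ vanish, with $k\geq2$. The two identities give $e_k\equiv\gamma t^n$ and $\gamma(k-1-n)=0$. Here $n\leq1$, because $\mathfrak a\supseteq\mathfrak a_3$. So $e_k$ can be nonzero only for $n=1$ and $k=2$, where it is removed by subtracting a multiple of $f'$. ∎

### 3.6. Summary

A finite-dimensional $F$ must be stable under the operators $f\partial_t-\lambda f'$ with $f\partial_t\in\mathfrak a$. For $f=t$, this makes $F$ the polynomials of degree at most $n$, with $n\geq1$. For $f=t^2$ it gives $n=2\lambda$. For $f=t^3$ it gives $n=3\lambda$, which excludes $\mathfrak a_\infty$.

We have thus obtained (G1)–(G5). Conversely, each of these is a transitive algebra which contains a boost $t\partial_v+\cdots$ and preserves the time fibration. This proves Theorem B.

## 4. Density modules of the space algebras

We now determine the submodules and cocycles from which carrollian algebras are built.

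### 4.1. Submodules

**Proposition 4.1.** *The closed submodules of $\mathcal D_w$ are those of Table 2. The rows for $\mathfrak{conf}$ and $\mathfrak{vect}$ hold for $d=2$ as well.*

*Proof for $\mathfrak e_\kappa$ and $\mathfrak{sim}$.* Let $D_k$ be the space of continuous equivariant maps $\mathcal O\to H_k$. Closed $\mathfrak r$-submodules $M$ correspond bijectively to families of subspaces $I_k\subseteq D_k$, their annihilators.

Let $\epsilon_k\in D_k$ take the harmonic part of the Taylor term of degree $k$. The map $\epsilon_k\Delta^j$ has order $k+2j$ and is nonzero on $\rho^jH_k$. Hence $D_k$ is a free $\mathbb R[\Delta]$-module on $\epsilon_k$. Since $\Delta$ is a Casimir operator of $\mathfrak e_\kappa$, a submodule has $I_k=\epsilon_kQ_k(\Delta)\mathbb R[\Delta]$, with $Q_k$ monic or zero.

For $\epsilon\in D_k$, the map $f\mapsto(v\mapsto\epsilon(P_vf))$ from $\mathcal O$ to $V^*\otimes H_k$ is $O(V)$-equivariant. Its only components therefore lie in $H_{k\pm1}$. These define $\mathbb R[\Delta]$-linear maps
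$$U_k:D_k\to D_{k+1},\qquad L_k:D_{k+1}\to D_k,$$
which raise the order by at most one. The space $M$ is a submodule precisely when they preserve the family $(I_k)$.

Counting orders and evaluating on $H_{k+1}$ shows that $U_k\epsilon_k$ is a nonzero multiple of $\epsilon_{k+1}$. Evaluating on $\rho H_k$ shows in the same way that $L_k\epsilon_{k+1}=\epsilon_k\alpha_k(\Delta)$, with $\deg\alpha_k=1$.

To find the root of $\alpha_k$, put
$$y=\frac{x}{1+\kappa\rho/4},\qquad y_0=\frac{1-\kappa\rho/4}{1+\kappa\rho/4}.$$
For $\kappa\neq0$, these are the ambient coordinates of the sphere or hyperboloid. For $h\in H_k$ and every $\kappa$,
$$P_v\big(h(y)\big)=y_0\,(\partial_vh)(y),\qquad\Delta\big(h(y)\big)=-\kappa k(k+d-1)\,h(y).$$
The first equation shows that $L_k\epsilon_{k+1}$ kills $h(y)$, whereas $\epsilon_k(h(y))=h$. So $\alpha_k(s)$ is proportional to $s+\kappa k(k+d-1)$, and the submodule condition is
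$$Q_{k+1}\mid Q_k\mid\big(s+\kappa k(k+d-1)\big)Q_{k+1}.$$
Either all $Q_k$ vanish and $M=\mathcal O$, or they stabilise at a monic $Q$. In the latter case $M=M(Q,S)$, with $S=\{k:Q_k\neq Q_{k+1}\}$.

For $\mathfrak{sim}$ the submodule must also be graded, which means $Q=s^m$.

*Proof for $\mathfrak{conf}$.* A submodule is graded, so it is a closed sum of spaces $\rho^jH_k$. For $h\in H_k$, write $x_vh=h^++\rho\,\partial_vh/(2k+d-2)$ with $h^+\in H_{k+1}$. Then
$$
\begin{aligned}
\partial_v(\rho^jh)&=2j\,\rho^{j-1}h^++\frac{2j+2k+d-2}{2k+d-2}\,\rho^j\partial_vh,\\
K_v\cdot(\rho^jh)&=2(j+k-z)\,\rho^jh^++\frac{2j+2-2z-d}{2k+d-2}\,\rho^{j+1}\partial_vh.
\end{aligned}\tag{4.1}
$$
The terms in $\partial_vh$ are absent for $k=0$.

Label $\rho^jH_k$ by $(j,m)$, with $m=j+k$. By (4.1), the algebra makes every unit step in the wedge $0\leq j\leq m$, with two exceptions. It cannot raise $m$ from $z$ to $z+1$, and it cannot raise $j$ to $z+d/2$. These walls bound $A_z$ and $B_z$. When both exist, $A_z\subset B_z$, since $d\geq2$. The regions cut out by the walls are connected, so there are no further submodules.

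*Proof for the remaining algebras.* These contain $\mathfrak{saff}$. The $S^jV^*$ are non-isomorphic irreducible $\mathfrak{sl}(V)$-modules, so a nonzero proper submodule consists of the polynomials of degree at most some $n$. It is stable under $x_vE$ precisely when $n=w(d+1)$. It is stable under $\mathfrak{svect}_1$ precisely when $n=0$. ∎

### 4.2. Cocycles

For a proper submodule $M$, let $\Sigma\subseteq\mathcal D_w/M$ be the subspace killed by all translations. From the descriptions above we read off:

- If $M$ consists of the polynomials of degree less than $n\geq0$, then $\Sigma=S^nV^*$.
- If $M=A_z$, then $\Sigma=H_{z+1}$. If $M=B_z$, then $\Sigma=\mathbb R\rho^{z+d/2}$.
- If $M=M(s^m,S)$, then $\Sigma^{\mathfrak r}=\mathbb R\rho^{m+|S|}$ when $0\notin S$, and $\Sigma^{\mathfrak r}=0$ otherwise.

**Proposition 4.2.** *Let $c:\mathfrak l\to\mathcal D_w/M$ be a continuous cocycle vanishing on $\mathfrak r$. Then $c$ is the coboundary of a radial series, except in two cases.*

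1. *If $w=0$ and $\operatorname{div}\mathfrak l\not\subseteq M$, one must add a multiple of $\operatorname{div}$. These pairs $(\mathfrak l,M)$ are those of (C2).*
2. *If $\mathfrak l=\mathfrak{sim}$ and $M=M(s^m,S)$, with $0\notin S$, $n=m+|S|\geq1$ and $z=2n$, one must add a multiple of the cocycle which kills $\mathfrak e_0$ and sends $E$ to $\rho^n$.*

*Neither of these two cocycles is a coboundary.*

*Proof.* Assume $M\neq\mathcal O$. By equivariance, $c(P_v)=x_vC(\rho)$ for some series $C$. Since $P_v\cdot\varphi(\rho)=2x_v(1+\kappa\rho/4)\varphi'(\rho)$, a radial coboundary removes this term. That settles $\mathfrak e_\kappa$.

The other algebras are graded, and $c$ now kills $\mathfrak e_0$. If $c$ vanishes in degrees below $j$, the cocycle identity with the translations gives $c(\mathfrak l_j)\subseteq\Sigma$.

Let $\mathfrak l$ be $\mathfrak{sim}$ or $\mathfrak{conf}$. Then $c(E)\in\Sigma^{\mathfrak r}$. This space is zero, or it is spanned by some $\rho^n$, on which $E$ acts by $2n-z$. A coboundary removes $c(E)$ unless $z=2n$. For $\mathfrak{sim}$, this leaves case 2, or case 1 if $n=0$.

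For $\mathfrak{conf}$, the equation $z=2n$ fails for $M=B_z$, where $n=z+d/2>0$. So it forces $M=0$ and $w=0$, and then we subtract a multiple of $\operatorname{div}$. Once $c(E)=0$, we have $c(K_v)\in\Sigma$. The module $V$ occurs in $\Sigma$ only for $M=A_0=\mathbb R$, and there $c$ is a multiple of $\operatorname{div}$.

Now let $\mathfrak l\supseteq\mathfrak{saff}$, so that $\Sigma=S^nV^*$. By Whitehead's lemma, the restriction of $c$ to $\mathfrak{sl}(V)$ is the coboundary of an element of $\Sigma$, which is necessarily radial. After removing it, $c$ is $\mathfrak{sl}(V)$-equivariant. By (F5), its lowest nonzero component is supported on $(S^nV^*)E$, which must then lie in $\mathfrak l$. Table 2 leaves two possibilities:

- $n=0$ and $E\in\mathfrak l$. We remove the component by the coboundary of a constant if $w\neq0$, and by a multiple of $\operatorname{div}$ if $w=0$.
- $n=1$, $w=0$ and $\mathfrak l\in\{\mathfrak{proj},\mathfrak{vect}\}$. We remove it by a multiple of $\operatorname{div}$.

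What remains has no lowest component, so it vanishes.

Finally, a primitive of either exceptional cocycle would lie in $\Sigma^{\mathfrak r}$. In both cases, $\mathfrak l$ annihilates that space. ∎

## 5. Carrollian algebras

This section proves Theorem C. Let $\mathfrak g$ be carrollian, with projection $\mathfrak l$ to $V$ and kernel $\mathfrak k$. Let $\mathfrak q$ be the subalgebra of fields tangent to the fibre $x=0$. We choose $t$ so that $\mathfrak q$ restricts there to a time algebra $\mathfrak a$.

### 5.1. Adapted coordinates

**Lemma 5.1.** *In suitable equivariant coordinates, $\mathfrak l$ is a space algebra and $\mathfrak g\subseteq\mathfrak l+\mathfrak a[[x]]$.*

*Proof.* Choose $R_i\in\mathfrak g$ equivariantly, with $R_i(0)=\partial_i$. Assign the coordinates $(t,x)$ to the image of the point $(t,0)$ under the time-one flow of $\sum x_iR_i$. This change is equivariant, preserves the fibration and is the identity on $x=0$.

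In the new coordinates, $E=\sum x_iR_i$. Take the bracket of this identity with $X\in\mathfrak g$ and apply the result to the function $t$:
$$E\big(X(t)\big)=\sum_i x_i\,[R_i,X](t)-\sum_i X(x_i)\,R_i(t).\tag{5.1}$$
Here $X(x_i)\in\mathcal O$, and $R_i(t)$ vanishes at $x=0$ by equivariance.

We show by induction that the part of $X(t)\partial_t$ of degree $n$ in $x$ lies in $\mathfrak a\otimes S^nV^*$, for all $X\in\mathfrak g$. For $n=0$, this is the definition of $\mathfrak a$. For $n>0$, take first $X=R_j$, so that $X(x_i)=\delta_{ij}+O(x)$. Equation (5.1) expresses $n+1$ times the part in question through parts of lower degree. The same equation then gives the claim for general $X$.

Finally, we apply Lemma 2.1 to $\mathfrak l$, which changes only $x$. ∎

The restriction $\bar{\mathfrak k}$ of $\mathfrak k$ to $x=0$ is a closed ideal of $\mathfrak a$. The quotient $\mathfrak a/\bar{\mathfrak k}$ is a quotient of the isotropy of $\mathfrak l$ in which $\mathfrak r$ maps to zero. By Table 1 and (F5), only $E$ can survive in it. Thus
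$$\dim\mathfrak a/\bar{\mathfrak k}\leq1.\tag{5.2}$$

### 5.2. Case $\mathfrak a=\mathfrak a_3,\ \mathfrak a_\infty$

Here $\bar{\mathfrak k}=\mathfrak a$, by simplicity and (5.2). Let $\mathfrak k_j\subseteq\mathfrak a\otimes S^jV^*$ be the leading terms of $\mathfrak k$ with respect to the degree in $x$. Transitivity gives $\partial_v\mathfrak k_j\subseteq\mathfrak k_{j-1}$. By rotational invariance, $\mathfrak k_1=\mathfrak i\otimes V^*$ for a closed ideal $\mathfrak i$ of $\mathfrak a$.

If $\mathfrak i=\mathfrak a$, taking brackets gives $\mathfrak k_j=\mathfrak a\otimes S^jV^*$ for all $j$. Hence $\mathfrak k=\mathfrak a[[x]]$, which is (C5).

If $\mathfrak i=0$, restriction identifies $\mathfrak k$ with $\mathfrak a$. Then $\mathfrak q=\mathfrak k\oplus\mathfrak z_0$, where $\mathfrak z_0$ is the kernel of the restriction and commutes with $\mathfrak k$. Since $\mathfrak r$ acts trivially on the ideal $\mathfrak k$, the $R_i$ commute with $\mathfrak k$ as well. So $\mathfrak g$ is the direct sum of $\mathfrak k$ and its centraliser. The centraliser is isomorphic to $\mathfrak l$, and $\mathfrak h=(\mathfrak k\cap\mathfrak h)\oplus\mathfrak z_0$. By (F2) we obtain (C4).

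### 5.3. Case $\mathfrak a=\mathfrak a_1,\ \mathfrak a_2$

The elements of $\mathfrak g$ now have the form $X+bT+c\,\partial_t$, with $X\in\mathfrak l$ and $b,c\in\mathcal O$. Let $N$ be the set of coefficients $b$ occurring in $\mathfrak k$, and let $M=\{f:f\partial_t\in\mathfrak k\}$.

Then $N$ is a submodule of $\mathcal D_0$, and $X\mapsto b$ is a cocycle with values in $\mathcal D_0/N$. By Proposition 4.2, a change $t\mapsto e^{\varphi(\rho)}t$ brings it to $w\operatorname{div}$. We take $w=0$ if $\operatorname{div}\mathfrak l\subseteq N$. The bracket
$$[X+bT+c\,\partial_t,\ f\partial_t]=(Xf-bf)\partial_t$$
shows that $M$ is a submodule of $\mathcal D_w$ and that $NM\subseteq M$. Every nonzero submodule contains a radial unit, as one sees by applying the $P_v$ to lower the order of vanishing and then averaging.

Suppose that $N\neq0$. Then the ideal $\bar{\mathfrak k}$ is all of $\mathfrak a_2$, so $[\mathfrak k,\mathfrak k]\neq0$ and $M\neq0$. Consequently $M=0$ implies $\mathfrak k=0$, and then $\mathfrak a=\mathfrak a_1$ and $w=0$ by (5.2).

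We shall use the changes $t\mapsto t-\varphi(\rho)$, which subtract the coboundary of $\varphi$ from $c$. These require $\varphi(0)=0$. If $M\neq0$, we arrange this by subtracting a multiple of a radial unit of $M$. If $M=0$, constants have zero coboundary. There are three subcases.

**$N\not\subseteq\mathbb R$.** Applying the $P_v$ and the rotations, we find in $N+\mathbb R$ a series $x_v+O(|x|^2)$ for every $v$. The closed space $M$ contains a unit and is stable under multiplication by these series. Hence $M=\mathcal O$, and $\mathfrak g$ is in (C1).

**$N=\mathbb R$.** Here $c$ is a cocycle of $\mathfrak l^w\oplus\mathbb RT$ with values in $\mathcal D_w/M$. The central element $T$ acts by $-1$, so $c$ is the coboundary of the radial class $-c(T)$. Removing it gives (C1).

**$N=0$.** Here $c$ is a cocycle of $\mathfrak l$, and Proposition 4.2 applies. A trivial class gives (C1), with $M\neq0$ by transitivity. A nontrivial class gives (C2) or (C3) after rescaling $t$.

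### 5.4. Summary

Every carrollian algebra is therefore equivalent to one of (C1)–(C5). Conversely, the submodule and cocycle conditions say that these are Lie algebras. They are transitive and preserve the direction $\partial_t$. This proves Theorem C.

## 6. Equivalences and homogeneous spacetimes

### 6.1. Proof of Theorem D

The four operations are realised by $t\mapsto ct$, $x\mapsto e^{ct}x$, $x\mapsto cx$ and a reflection of $V$.

Conversely, let $\Phi$ be an equivalence between two listed algebras. Tildes denote the data of the second. Its linear isotropy has Levi factor $\mathfrak{so}(V)$ or $\mathfrak{sl}(V)$. By (F3) and the conjugacy of maximal compact subalgebras, we may assume that $\Phi$ normalises $\mathfrak r$. Composing with an element of $O(V)$, which effects at most operation 4, we make $\Phi$ equivariant. It preserves the type and the fibration, and hence $\mathfrak k$, $\mathfrak a$, $\mathfrak l$ and $\mathfrak k_1$ up to isomorphism.

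*Galilean algebras.* These invariants determine the data in (G4). In (G1) and (G2), the largest abelian ideal of $\mathfrak k$ is $FV$, whereas in (G5) it is zero. So the family is preserved, as are $\mathfrak s$ and $\mathfrak s'$ up to operation 4.

In (G1) and (G2), preservation of $FV$ gives $\Phi(t,x)=(\tau(t),u(t)x)$. In (G3), the jacobian of $\Phi$ with respect to $x$ depends only on $t$, and we write its absolute value as $u(t)^d$. In each case $\tau$ carries $N$ to $\tilde N$, and
$$(\lambda-\tilde\lambda)f'+f\varphi'\in N\quad\text{for all }f\partial_t\in\mathfrak a,\qquad\text{where }\varphi=\log|u|-\tilde\lambda\log|\tau'|.$$

Suppose that some $f'$ lies outside $N$. Then $N\subseteq\mathbb R$, and taking $f=1$ and $f=t$ gives $\varphi'=0$. Hence $\lambda=\tilde\lambda$. If every $f'$ lies in $N$, both parameters vanish by convention.

For $\mathfrak a\neq\mathfrak a_1$, the spaces $N$ and $F$ are determined by their dimensions. For $\mathfrak a_1$, the map $\tau$ is linear, $u'/u\in N$, and $\tau$ carries $uF$ to $\tilde F$. This gives operations 1 and 2.

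*Carrollian algebras.* If $\bar{\mathfrak k}$ is zero or simple, the invariants above determine the algebra. Otherwise $M\partial_t$ is the largest abelian ideal of $\mathfrak k$, so
$$\Phi(t,x)=\big(\pm e^{\alpha(\rho)}t+\beta(\rho),\ \psi(x)\big),$$
where $\psi$ normalises $\mathfrak l$. Then $\psi$ carries $N$ to $\tilde N$, and $(w-\tilde w)\operatorname{div}$ is a coboundary modulo $N$. Proposition 4.2 and our convention give $w=\tilde w$.

If $\dim\mathfrak l=\infty$, the spaces $N$ and $M$ are determined by their dimensions. It remains to separate (C1) from (C2) for $\mathfrak l=\mathfrak{vect}$, $N=0$ and $M=\mathbb R$. Only the latter has $x_v\partial_t$ in its linear isotropy.

If $\dim\mathfrak l<\infty$, then $\psi$ is a dilation. Indeed, it preserves $\mathfrak l^{\mathfrak r}=\mathbb RE$ when $E\in\mathfrak l$, and the translations when $\mathfrak l$ is $\mathfrak e_0$ or $\mathfrak{saff}$. For $\mathfrak e_{\pm1}$ it preserves the metric, so $\psi=\pm1$.

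If moreover $M\neq\mathcal O$, then $P_v\alpha\in N\subseteq\mathbb R$, so $\alpha$ is constant. Thus $\psi$ carries $M$ to $\tilde M$. When $N=0$, the classes of $c$ and $\tilde c$ agree up to a nonzero factor, which separates (C1)–(C3). By Table 2, these dilations move submodules only for $\mathfrak l=\mathfrak e_0$, which is operation 3. ∎

### 6.2. Homogeneous spacetimes

**Corollary 6.1.** *The simply-connected spatially isotropic homogeneous spaces of dimension $d+1\geq4$, for almost effective actions of simply-connected Lie groups, are classified by the finite-dimensional algebras in Theorems A–C, modulo the operations of Theorem D.*

*Proof.* Such a space is determined by its pair $(\mathfrak g,\mathfrak h)$. It therefore suffices to realise each finite-dimensional algebra by a global action, and to take the universal cover of the orbit of the origin.

The primitive algebras have their classical models. The algebras (C3), and (G1) with $\mathfrak a\neq\mathfrak a_3$, act on $\mathbb R\oplus V$. For $\mathfrak a_3$, the algebra (G1) acts on the sum of $d$ copies of the line bundle of degree $n$ over $\mathbb{RP}^1$.

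A finite-dimensional space algebra acts globally on $V$, the sphere or hyperbolic space. Its finite-dimensional submodules of $\mathcal D_w$ consist of matrix coefficients, so they extend to global densities. Hence (C1) acts on a line bundle of densities, (C2) on the bundle of positive densities, and (C4) on a product with $\mathbb{RP}^1$. ∎

**Example 6.2.** The spacetimes with boosts of [13], for $d\geq3$, are:

- the six primitive algebras $\mathfrak e_\kappa$;
- (G1) with $\mathfrak a_1$, $\mathfrak s=\mathfrak r$, $N=0$ and $\dim F=2$;
- (C1) with $\mathfrak e_\kappa$, $N=0$ and $M=M(1,\{1\})$;
- the light cone, which is (C2) with $\mathfrak{conf}$ and $M=0$.

The $\ell$-conformal Galilei algebra is (G1) with $\mathfrak a_3$, $\mathfrak s=\mathfrak r$, $N=0$ and $\lambda=\ell$.

Two families are less familiar. The smallest member of (C3) extends the Carroll algebra by the dilatation $E+2T+\rho\,\partial_t$, whose adjoint action is not diagonalisable. Family (G5) is the action of gauge transformations and reparametrisations on the bundle of $\mathfrak{so}(3)$-connections over the time line.

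## 7. Enlargements of the Poincaré algebra at null infinity

We finish by proving Theorem E. Let $d\geq2$ and let $\mathfrak g\supseteq\mathfrak p$ be closed. Then $\mathfrak g$ contains the constant fields and $E+T$, so it is graded. Its linear isotropy contains every $x_v\partial_t$.

Suppose that the linear isotropy moves the line $\mathbb R\partial_t$. By rotational invariance it contains every $t\partial_v$, and hence it is $\mathfrak{gl}(\mathbb R\oplus V)$. In degree one, $\mathfrak p$ contains the divergence-free field $\rho\,\partial_t$ and the field $K_v+2x_vT$, whose divergence is nonzero. By (F5), $\mathfrak g$ is the algebra of all fields.

Otherwise, repeated brackets with constant fields show that $\mathfrak g$ projects to $V$ and lies in $\mathfrak l+\mathfrak a[[x]]$. Here $\mathfrak l\supseteq\mathfrak{conf}$ and $\mathfrak a\supseteq\mathfrak a_2$ are defined as in Section 5, and both are graded.

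The field $K_v$ has nonzero components in both summands of $\mathfrak{vect}_1$. So (F5) gives $\mathfrak l=\mathfrak{conf}$ or $\mathfrak{vect}$, unless $d=2$ and the linear isotropy of $\mathfrak l$ is $\mathfrak{co}(2)$. In that case $\mathfrak l\subseteq\mathfrak{hol}$. The $\mathfrak{hol}_j$ with $j\geq1$ are irreducible, and $[\mathfrak{hol}_1,\mathfrak{hol}_j]=\mathfrak{hol}_{j+1}$ for $j\geq2$. Thus $\mathfrak l$ is $\mathfrak{conf}$ or $\mathfrak{hol}$.

If $\mathfrak a$ is simple, the fields $\partial_t,x_v\partial_t\in\mathfrak k$ force $\mathfrak k_0=\mathfrak a$ and $\mathfrak k_1=\mathfrak a\otimes V^*$. As in Section 5.2, we obtain item 2.

Now let $\mathfrak a=\mathfrak a_2$, and define $N$, $M$ and $b$ as in Section 5.3. Proposition 4.1 gives
$$N\in\{0,\mathbb R,B_0,\mathcal O\},\qquad M\in\{A_1,B_1,\mathcal O\},$$
where $B_0$ and $B_1$ exist only for even $d$. As before, $N\not\subseteq\mathbb R$ forces $M=\mathcal O$. If $N=\mathbb R$, taking a component of degree zero shows that $T\in\mathfrak k$. Hence $\mathfrak k=NT+M\partial_t$ in every case. For $\mathfrak l=\mathfrak{conf}$ we have $\mathfrak g=\mathfrak p+\mathfrak k$, which lies in item 3 or item 4.

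For $\mathfrak l=\mathfrak{vect}$, Table 2 gives $M=\mathcal O$ and $N\neq B_0$. For $\mathfrak l=\mathfrak{hol}$, all four spaces $N$ are invariant, since $B_0$ consists of the harmonic series. Again $M=\mathcal O$. To see this, put $\zeta=x_1+ix_2$. The complexified operator $\zeta^3\partial_\zeta-\frac32\zeta^2$ takes $1$ out of $A_1$ and $\bar\zeta^2$ out of $B_1$.

It remains to show, for these two algebras, that the cocycle $b'=b-\frac1d\operatorname{div}$ vanishes modulo $N\neq\mathcal O$. It kills $\mathfrak{conf}$, so it is equivariant and preserves degrees. Its lowest nonzero component takes values in $\Sigma$, which is $\mathbb R$, $V^*$ or $\mathbb R\rho$ according as $N$ is $0$, $\mathbb R$ or $B_0$.

- For $N=0$, that component has degree zero. But $\mathfrak l_0/\mathfrak{co}(V)$ has no invariants.
- For $N=\mathbb R$, it has degree one and is $\mathfrak l_0$-equivariant. But it kills the $K_v$, which generate $\mathfrak l_1$ as an $\mathfrak l_0$-module.
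- For $N=B_0$, it has degree two. But $\mathfrak{hol}_2$ has no invariants.

Hence $b'=0$, and $\mathfrak g$ is in item 3.

All the listed spaces are Lie algebras containing $\mathfrak p$, and they are distinct. The four items contribute $1+6+11+4$ algebras for $d=2$, $1+4+7+4$ for even $d\geq4$, and $1+4+6+2$ for odd $d$. This proves Theorem E. ∎

**Remark 7.1.** In item 3, taking $N=0$ and $\mathfrak l=\mathfrak{conf}$, $\mathfrak{hol}$ or $\mathfrak{vect}$ gives the formal versions of the BMS, extended BMS [4] and generalised BMS [6] algebras. Taking $\mathfrak l=\mathfrak{vect}$ and $N=\mathcal O$ gives the Weyl BMS algebra [14]. Item 2 includes the Newman–Unti algebra [9]. Like all our infinite-dimensional results, Theorem E concerns Taylor series at a point. It does not assert that these extend to the whole of null infinity.
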